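\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\leftrightarrow}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Double covers of dense graphs]{Small cycle double covers and oriented perfect path double covers of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the following results for every $\alpha>0$ and every sufficiently large graph $G$ on $n$ vertices with minimum degree at least $\alpha n$.
\begin{itemize}
\item[(i)] [\emph{Small cycle double covers}] If the connectivity of $G$ exceeds a constant depending only on $\alpha$, then $G$ has a cycle double cover with at most $n-1$ cycles. The cycles can be directed so that each edge is traversed once in each direction.
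\item[(ii)] [\emph{Oriented perfect path double covers}] There are $n$ directed paths which together traverse each edge of $G$ once in each direction, such that one path starts and one path ends at every vertex.
\end{itemize}
The bound in (i) is best possible, and confirms a conjecture of Bondy from 1990 for these graphs. Result (ii) needs no connectivity assumption and settles the dense case of a conjecture of Maxov\'a and Ne\v{s}et\v{r}il.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{cycle double cover} of a graph is a family of cycles in which every edge appears exactly twice. Szekeres and Seymour conjectured in the 1970s that every bridgeless graph has one, and this was recently proved by OpenAI (see Oum~\cite{Oum}). It is not known how many cycles are needed. In this paper we obtain the conjectured bound for dense graphs of large constant connectivity, and we solve a related problem about paths for all large dense graphs.

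\subsection{The small cycle double cover conjecture}
A vertex of degree $d$ lies on exactly $d$ members of any cycle double cover. So a graph on $n$ vertices may require $n-1$ cycles. Bondy~\cite{Bondy1} conjectured that $n-1$ cycles suffice for every simple bridgeless graph.

Let $G^\sym$ be the digraph obtained from $G$ by replacing each edge with two opposite arcs. An \emph{oriented cycle double cover} of $G$ is a decomposition of $G^\sym$ into directed cycles of length at least three. Bagheri and Omoomi~\cite{BO2} conjectured that Bondy's bound also holds for oriented covers of $2$-connected graphs other than $K_4$ and $K_6$. Our first result verifies both conjectures for dense graphs without very small separators.

\begin{thm}\label{thm:cycles}
For every $\alpha>0$ there is an $n_0\in\mathbb N$ with the following property. If $G$ is a $\lceil 2560/\alpha^{8}\rceil$-connected graph on $n\ge n_0$ vertices with $\delta(G)\ge\alpha n$, then $G$ has an oriented cycle double cover with at most $n-1$ cycles.
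\end{thm}

Every graph with a vertex of degree $n-1$ shows that the bound is best possible. We do not prove Bondy's conjecture for all dense bridgeless graphs, and in fact this would imply the whole conjecture. Indeed, take a bridgeless graph $H$ on $k$ vertices and attach a copy of $K_N$ at each vertex, where $N$ is large. The new graph is dense and has $kN$ vertices. Each clique requires $N-1$ cycles, so a cover with at most $kN-1$ cycles leaves at most $k-1$ for $H$.

Earlier results include the following. Bondy~\cite{Bondy1} verified his conjecture for complete and complete bipartite graphs, and Seyffarth~\cite{Seyffarth} did so for $4$-connected planar graphs. A theorem of Li~\cite{Li} implies it for graphs with a vertex of degree $n-1$. Every bridgeless graph has a double cover by eight even subgraphs~\cite{Oum}, so the recent solution of the Erd\H{o}s--Gallai conjecture~\cite{Kim,OpenAI} gives a bound of $O(n)$ in general. The result closest to ours is due to Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO}. They decomposed every Eulerian graph of linear minimum degree into $n/2+o(n)$ cycles, which gives a double cover of such a graph with $n+o(n)$ cycles.

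\subsection{The oriented perfect path double cover conjecture}
Li~\cite{Li} proved a conjecture of Bondy~\cite{Bondy2} that every graph has a double cover by paths in which each vertex occurs exactly twice as an endvertex. The directed analogue is an \emph{oriented perfect path double cover} of $G$, i.e.~a decomposition of $G^\sym$ into directed paths such that exactly one path starts and exactly one path ends at each vertex. Maxov\'a and Ne\v{s}et\v{r}il~\cite{MN1,MN2} showed that $K_3$ and $K_5$ have no such cover, and conjectured that all other connected graphs have one. We prove this for large dense graphs.

\begin{thm}\label{thm:paths}
For every $\alpha>0$ there is an $n_0\in\mathbb N$ such that every graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge\alpha n$ has an oriented perfect path double cover.
\end{thm}

Already for complete graphs of odd order, the conjecture is equivalent to Tillson's theorem~\cite{Tillson} on Hamilton decompositions of complete digraphs. It was also known for graphs whose degrees are all odd and for several sparse classes, such as unions of two trees (see~\cite{BO1,MN1}). It remains open for general graphs.

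\subsection{Overall structure of the argument}
Both theorems are proved in two stages:
\begin{itemize}
\item[(i)] we find an exact decomposition of a graph without sparse cuts, in which some arcs of each cycle may be prescribed (Section~\ref{sec:cutdense});
\item[(ii)] we split $G$ into boundedly many such graphs and combine their decompositions (Section~\ref{sec:parts}).
\end{itemize}
Stage (i) relies on the Hamilton decomposition theorems of K\"uhn and Osthus~\cite{KO} and Granet~\cite{Granet}. As in~\cite{GGKO}, most cycles are obtained by joining paths through a sparse random subgraph. The remainder is handled by iterative absorption (see e.g.~\cite{BKLO}). In Stage (ii) we represent the edges leaving a part by fictive arcs which must be traversed in a given order. This technique is taken from Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}. Partitions into graphs without sparse cuts were used for cycle decompositions by Conlon, Fox and Sudakov~\cite{CFS}.

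Section~\ref{sec:overview} contains an outline. We deduce Theorem~\ref{thm:paths} in Section~\ref{sec:paths} and Theorem~\ref{thm:cycles} in Section~\ref{sec:cycles}.

\section{Notation and tools}

\subsection{Notation}
Graphs are simple. Digraphs have no loops or parallel arcs unless we say otherwise, but may have opposite arcs. Paths and cycles in digraphs are directed, a path may be a single vertex, and \emph{every cycle has length at least three}. A digraph is \emph{balanced} if each vertex has equal in- and outdegree. We write $e_D(S,S')$ for the number of arcs of $D$ from $S$ to $S'$. For a graph $G$ we put $e_G(S,S'):=e_{G^\sym}(S,S')$ and write $d_G(v,S)$ for the number of neighbours of $v$ in $S$. We call $G$ \emph{$\beta$-cut-dense} if $e_G(S,S')\ge\beta|S||S'|$ for every partition $S,S'$ of $V(G)$. In this case $\delta(G)\ge\beta(|G|-1)$.

We write $a\ll b$ to mean that $a$ is positive and sufficiently small in terms of $b$ and all constants to the right of $b$. We use the Chernoff--Hoeffding and bounded differences inequalities in their standard forms (see~\cite{AS}).

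\subsection{Robust expansion}
A \emph{pair of size $m$} consists of two sets $A,B$ of size $m$ which are either equal or disjoint. A digraph \emph{on} $(A,B)$ has vertex set $A\cup B$, and each of its arcs goes from $A$ to $B$ or from $B$ to $A$. For any digraph $D$, let $D[A,B]$ be the digraph on $(A,B)$ formed by all such arcs of $D$. We define $G[A,B]$ similarly for graphs.

A digraph on $(A,B)$ is a \emph{robust $(\nu,\tau)$-outexpander} if for every subset $S$ of $A$ or of $B$ with $\tau m\le|S|\le(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ inneighbours in $S$. This is the usual notion if $A=B$, and its bipartite version otherwise. Part (i) below is due to K\"uhn, Osthus and Treglown~\cite{KOT}. Part (ii) is due to K\"uhn and Osthus~\cite{KO} if $A=B$ and to Granet~\cite{Granet} if $A\neq B$.

\begin{thm}\label{thm:known}
Let $1/m\ll\nu\ll\tau\ll\delta$. Let $D$ be a robust $(\nu,\tau)$-outexpander on a pair $(A,B)$ of size $m$, with all in- and outdegrees at least $\delta m$.
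\begin{itemize}
\item[(i)] If $A=B$, then $D$ has a Hamilton cycle.
\item[(ii)] If $D$ is regular, then it has a decomposition into Hamilton cycles.
\end{itemize}
\end{thm}

It is convenient to express expansion by counting arcs. We say that a digraph $D$ on $(A,B)$ is \emph{$(\nu,\tau,\delta)$-expanding} if all its in- and outdegrees are at least $\delta m$, and $e_D(S,S'),e_D(S',S)\ge\nu m^2$ whenever $S\subseteq A$ and $S'\subseteq B$ satisfy $|S|,|S'|\ge\tau m$ and $|S|+|S'|\ge(1-\nu)m$. If $\nu\le\delta$ and we pass to a subpair of size at least $(1-\nu/10)m$, then the resulting digraph is $(\nu/2,2\tau,\delta/2)$-expanding.

\begin{lemma}\label{lem:ham}
Let $1/m\ll\nu\ll\tau\ll\delta$ and let $D$ be a $(\nu,\tau,\delta)$-expanding digraph on a pair $(A,B)$ of size $m$. Then $D$ is a robust $(\nu,2\tau)$-outexpander. For all distinct $a\in A$ and $b\in B$ it has a Hamilton path from $a$ to $b$. In particular, it has a Hamilton cycle.
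\end{lemma}
\begin{proof}
Let $S\subseteq A$ with $2\tau m\le|S|\le(1-2\tau)m$, and let $S'$ consist of the vertices in $B$ with fewer than $\nu m$ inneighbours in $S$. Then $e_D(S,S')<\nu m^2$, so $|S'|<m-|S|-\nu m$. The same holds with $A$ and $B$ exchanged, which proves the first assertion.

If $A=B$, replace $a$ and $b$ by one vertex with the outneighbours of $a$ and the inneighbours of $b$, and apply Theorem~\ref{thm:known}(i). Suppose that $A\ne B$. Expansion and the degree bound imply Hall's condition for a perfect matching from $B\setminus\{b\}$ to $A\setminus\{a\}$. Add $ba$ to this matching and view it as a bijection $\phi:B\to A$. As in~\cite{Granet}, form a digraph on $A$ with an arc $x\phi(y)$ for each arc $xy$ from $A$ to $B$, omitting loops. It is a robust $(\nu/2,2\tau)$-outexpander with degrees at least $\delta m-1$, so it has a Hamilton cycle. This corresponds to a Hamilton cycle of $D+ba$ through $ba$.

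For the last assertion, choose $a$ and $b$ so that $ba$ is an arc.
\end{proof}

We also need the weak regularity lemma of Frieze and Kannan~\cite{FK}.

\begin{lemma}\label{lem:FK}
For every $\eps>0$ there is a $K$ such that the following holds. The vertex set of any digraph $D$ on a pair $(A,B)$ has a partition into at most $K$ classes, each contained in $A$ or in $B$, such that for all $S,S'\subseteq V(D)$,
\[
\Big|e_D(S,S')-\sum_{X,X'}\frac{e_D(X,X')}{|X||X'|}|S\cap X||S'\cap X'|\Big|\le\eps|D|^2.
\]
Here the sum is over all ordered pairs of classes.
\end{lemma}

\section{Overview of the proofs of Theorems~\ref{thm:cycles} and~\ref{thm:paths}}\label{sec:overview}

Theorem~\ref{thm:paths} amounts to finding an oriented cycle double cover with $n$ cycles in the graph obtained by joining a new vertex to all of $G$. So both theorems ask for the same kind of decomposition.

\subsection{Graphs without sparse cuts}
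Suppose first that $G$ is cut-dense. Let $T$ be the set of vertices whose degree is close to $n$. A vertex of $T$ may have to lie on every cycle, whereas all other vertices can be omitted from linearly many cycles. Since the vertices of $T$ are adjacent to almost everything, we can place them in an expanding pair $(A,B)$. We reserve a sparse digraph on this pair and cover all other arcs by cycles. In doing so, we never omit a vertex of $T$ more often than its degree allows. The rest of the reserved digraph is then decomposed optimally using Theorem~\ref{thm:known}(ii).

\subsection{Combining the parts}
In general, $G$ splits into cut-dense parts $V_1,\dots,V_k$ with few edges between them. We allot $|V_j|$ cycles to the part $V_j$, except that one part receives one fewer in Theorem~\ref{thm:cycles}. An edge between two parts is covered in one of two ways. Either it lies on cycles which run through several parts, or one of its endvertices is lent to the other part.

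A vertex $v\in V_i$ whose degree exceeds $|V_i|$ must lie on cycles allotted to other parts. So enough of these cycles have to visit $V_i$. A greedy construction achieves this up to an additive constant. The connectivity assumption in Theorem~\ref{thm:cycles}, or the new vertex in Theorem~\ref{thm:paths}, is used to make up this constant.

\section{Decomposing cut-dense graphs}\label{sec:cutdense}

This section is devoted to Lemma~\ref{lem:main}, which we will apply to each part of $G$. A \emph{fictive arc} is an ordered pair of distinct vertices, regarded as different from all arcs of $G^\sym$ and from all other fictive arcs. A \emph{task} $F$ consists of a list of vertex-disjoint fictive arcs and a set of \emph{forbidden} vertices which do not lie on these arcs. We write $V(F)$ for the set of all vertices which are forbidden or lie on a fictive arc, and call $F$ \emph{empty} if $V(F)=\emptyset$. A cycle \emph{performs} $F$ if it traverses the fictive arcs of $F$ in the listed cyclic order, its other arcs belong to $G^\sym$, and it avoids the forbidden vertices.

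\begin{lemma}\label{lem:main}
Let $1/n\ll\eta\ll\beta\le1$ and $(1-\eta)n\le t\le2n$. Let $G$ be a $\beta$-cut-dense graph on $n$ vertices and let $F_1,\dots,F_t$ be tasks on $V(G)$ with the following properties:
\begin{itemize}
\item[(T1)] at most $n/2$ tasks are nonempty, $|V(F_j)|\le\eta n$ for all $j$, and each vertex lies in $V(F_j)$ for at most $\eta n$ indices $j$;
\item[(T2)] each vertex $v$ is the tail of as many fictive arcs as it is the head of, say $f_1(v)$;
\item[(T3)] $d_G(v)+f_1(v)+f_2(v)\le t$ for each vertex $v$, where $f_2(v)$ is the number of tasks forbidding $v$.
\end{itemize}
Then there are cycles $C_j$, one for each nonempty task and at most one for each empty task, such that $C_j$ performs $F_j$ and every arc of $G^\sym$ lies on exactly one $C_j$.
\end{lemma}

\begin{proof}
Any cycle of $G^\sym$ performs an empty task. So we need to perform the nonempty tasks and use at most $t$ cycles altogether.

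\step{Step 1: Choosing the constants and an expanding pair.}
Let $h$ be an integer which is large in terms of $\beta$. Choose constants
\[
\rho_1\ll\eps_0\ll\xi_0\ll\sigma\ll\rho_0\ll\rho\ll c\ll\gamma\ll1/h,
\]
then $\rho_{s+1}\ll\eps_s\ll\xi_s\ll\rho_s$ for $s=1,\dots,h-1$, and finally
\[
1/n\ll\eta\ll1/p\ll\eps_h\ll\zeta\ll\xi_h\ll\rho_h,
\]
where $p$ is prime. Let $V:=V(G)$, $r:=\lfloor\rho n\rfloor$ and
\[
T:=\{v\in V:d_G(v)\ge(1-\gamma)n\}.
\]
We will find a pair $(A,B)$ of size $m\ge\gamma n$ such that either $A=B=T$, or else $A\neq B$, $T\subseteq A$ and $|T|\le m/10$. Moreover, all $S\subseteq A$ and $S'\subseteq B$ with $|S|+|S'|\ge(1-c)m$ will satisfy
\begin{equation}\label{eq:pair}
e_G(S,S')\ge cm\min\{|S|,|S'|\}.
\end{equation}
In particular, $\delta(G[A,B])\ge cm$.

If $|T|\ge10\gamma n$, let $A:=B:=T$. Then $\delta(G[T])\ge0.9m$, which implies~\eqref{eq:pair}. Otherwise $\delta(G-T)\ge\beta n/2$. By Szemer\'edi's regularity lemma, $G-T$ has disjoint sets $A',B$ of the same size $m$ such that $G[A',B]$ is $(\beta/100)$-regular with minimum degree at least $\beta m/10$. Here $m/n$ is bounded below in terms of $\beta$, so we may assume that $m\ge\sqrt\gamma n$. Obtain $A$ from $A'$ by replacing $|T|$ vertices with $T$. If $\min\{|S|,|S'|\}\le\beta m/50$, then each vertex of the smaller set has at least $\beta m/20$ neighbours in the larger one. If not, we apply regularity to $S\setminus T$ and $S'$. In both cases \eqref{eq:pair} follows.

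Let $U_0:=A\cup B$, and obtain $U_{i+1}$ from $U_i$ by adding all vertices with at least $cn$ neighbours in $U_i$. By cut-density, this adds at least a $\beta/2$ proportion of $V\setminus U_i$. If $|V\setminus U_i|\le\beta n/3$, then it adds all remaining vertices. Thus $U_{h-1}=U_h=V$. Let $G_0:=G[A,B]$. For $1\le s\le h$, let $G_s$ consist of the edges of $G[U_s]$ with at least one end in $U_{s-1}$. So $G_0\subseteq\dots\subseteq G_h=G$.

\step{Step 2: Reserving sparse digraphs.}
Independently for each arc of $G^\sym$, put it into at most one of $\Gamma_0,\dots,\Gamma_h$, choosing $\Gamma_s$ with probability $\rho_s$ if the arc lies in $G_s^\sym$ and with probability zero otherwise. By the Chernoff--Hoeffding bound, we can fix an outcome in which the following hold for all $s$:
\begin{itemize}
\item[(R1)] $e_{\Gamma_s}(S,S')=\rho_se_{G_s}(S,S')\pm n^{7/4}$ for all $S,S'\subseteq V$;
\item[(R2)] for all $v\in V$ and $Y\in\{A,B,U_0,\dots,U_h\}$, the numbers of in- and outneighbours of $v$ in $Y$ in the digraph $\Gamma_s$ are $\rho_sd_{G_s}(v,Y)\pm n^{3/4}$.
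\end{itemize}
Call $\Gamma\subseteq\Gamma_s$ a \emph{$\xi$-remainder} of $\Gamma_s$ if all in- and outdegrees of $\Gamma_s-\Gamma$ are at most $\xi n$. Together with~\eqref{eq:pair}, these properties imply the following:
\begin{itemize}
\item[(R3)] if $1/n\ll\xi\ll\nu\ll\tau\ll\rho_s$ and $\Gamma$ is a $\xi$-remainder of $\Gamma_s$, then $\Gamma[A,B]$ is $(\nu,\tau,c\rho_s/2)$-expanding.
\end{itemize}

We reserve one more digraph, in order to equalize the reserved degrees on $T$. Let $a(v):=\lfloor\sum_s\rho_sd_{G_s}(v)\rfloor$. For $v\in U_0$ put
\[
g(v):=r-a(v)-x_v.
\]
Here $x_v:=0$ if $v\in T$, and the other $x_v$ are integers in $[\sigma n,3\sigma n]$ chosen so that $g(A)=g(B)$. (We write $g(S)$ for $\sum_{v\in S}g(v)$.) If $A\ne B$, such a choice exists because $|a(A)-a(B)|\le2\rho_1n^2$ and $|T|\le m/10$. Note that $(1-c)r\le g(v)\le r$.

Let $D_0$ consist of the arcs of $G_0^\sym$ which lie in no $\Gamma_s$. We claim that $D_0$ has a subdigraph $\Gamma^*$ in which each $v\in U_0$ has in- and outdegree $g(v)$. By the max-flow min-cut theorem, it suffices to check that
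\[
e_{D_0}(S,S')\ge g(S)-g(B\setminus S')\qquad\text{for all }S\subseteq A,\ S'\subseteq B,
\]
and that the same holds with $A$ and $B$ exchanged. If $|S|+|S'|<(1-c)m$, then the right hand side is negative. Otherwise the left hand side is at least $(cm-3\rho_0n)\min\{|S|,|S'|\}$ by~\eqref{eq:pair}. The right hand side equals $g(S')-g(A\setminus S)$ as well, so it is at most $r\min\{|S|,|S'|\}$. Hence $\Gamma^*$ exists.

\step{Step 3: Joining paths into a cycle.}
The next claim closes a family of paths into a cycle while picking up the available vertices of $T$. Let $\zeta_h:=\zeta$, and let $\zeta_s:=1$ for $s<h$.

\begin{claim}\label{claim:close}
Let $0\le s\le h$ and let $\Gamma$ be a $\xi_s$-remainder of $\Gamma_s$. Fix a partition of $V$ into sets of size at most $p$. Let $Z$ be the union of a random collection of these sets, each chosen independently with probability $\zeta_s$. Then the following holds with probability at least $1-n^{-2}$.

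Let $P_1,\dots,P_q$ be any $q\le\eps_sn$ vertex-disjoint paths on $V$ with their ends in $U_s$, and let $Y$ be any set disjoint from them. Suppose that at most $\eps_sn$ vertices of $Z$ lie in $Y$ or on these paths. Then some cycle traverses $P_1,\dots,P_q$ in this order, has all its other arcs in $\Gamma$ and all its other vertices in $Z\setminus Y$, and contains $(T\cap Z)\setminus Y$.
\end{claim}

To prove the claim, choose $\xi_s\ll\nu\ll\tau\ll\rho_s$ and put $\delta:=c\rho_s/2$ and $R:=\Gamma[A,B]$. So $R$ is $(\nu,\tau,\delta)$-expanding by (R3).

We first find connecting paths. Let $x,y\in U_s$ be distinct and let $Y_0$ be a set of at most $\xi_sn$ other vertices. By (R2), for $1\le i\le s$ every vertex in $U_i\setminus U_{i-1}$ has at least $\delta n$ inneighbours and at least $\delta n$ outneighbours in $U_{i-1}$ in $\Gamma$. So $\Gamma-Y_0$ has paths of length at most $h$ from $x$ to some $x'\in U_0$ and from some $y'\in U_0$ to $y$. For $i\geq1$, consider the set of vertices reached from $x'$ by walks of length exactly $i$ in $R-Y_0$. It has size at least $\delta m/2$ for $i=1$. By Lemma~\ref{lem:ham}, its size grows by at least $\nu m/2$ in each step until it exceeds $(1-2\tau)m$. It then contains an inneighbour of every vertex of the opposite class (of every vertex, if $A=B$). Thus $\Gamma-Y_0$ has a path from $x$ to $y$ of length at most $4/\nu$.

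It follows that either $xy\in E(\Gamma)$, or there are at least $\xi_s\nu n/4$ internally disjoint such paths. The interior of each lies in $Z$ with probability at least $\zeta_s^{4/\nu}$, and each set of our partition meets at most $p$ of these interiors. By the bounded differences inequality, the following hold with probability at least $1-n^{-2}$:
\begin{itemize}
\item[(Z1)] for all distinct $x,y\in U_s$ with $xy\notin E(\Gamma)$, there are at least $\sqrt{\eps_s}n$ internally disjoint paths in $\Gamma$ from $x$ to $y$ which have length at most $4/\nu$ and interior in $Z$;
\item[(Z2)] $|Z\cap X|=\zeta_s|X|\pm n^{3/4}$ whenever $X$ is an in- or outneighbourhood in $R$, or a class of the partition given by Lemma~\ref{lem:FK} for $R$ and $\eps_s$.
\end{itemize}
Fix such a set $Z$. For $S\subseteq Z\cap U_0$, let $S^*$ be a set which meets each class $X$ in $\min\{|X|,\lfloor|S\cap X|/\zeta_s\rfloor\}$ vertices. By (Z2) and Lemma~\ref{lem:FK},
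\[
|S^*|=|S|/\zeta_s\pm n^{4/5}\qquad\text{and}\qquad e_R(S,S')\ge\zeta_s^2e_R(S^*,(S')^*)-3\eps_sn^2.
\]
Since $R$ is $(\nu,\tau,\delta)$-expanding, this yields the following:
\begin{itemize}
\item[(Z3)] if $A''\subseteq A\cap Z$ and $B''\subseteq B\cap Z$ form a pair of size at least $\zeta_sm-\sqrt{\eps_s}n$, then $R[A'',B'']$ is $(\nu/2,2\tau,\delta/2)$-expanding.
\end{itemize}

Now let $P_1,\dots,P_q$ and $Y$ be given. Choose distinct $a\in A\cap Z$ and $b\in B\cap Z$ outside $Y$ and the paths. By (Z1), we can greedily join $b,P_1,\dots,P_q,a$ in this order into one path, using at most $5\eps_sn/\nu$ further vertices of $Z\setminus Y$. Take $a$, $b$ and the unused vertices of $(U_0\cap Z)\setminus Y$. If $A\neq B$, discard vertices outside $T\cup\{a,b\}$ from the larger class until the classes have equal size. This is possible since $A\setminus T$ and $B$ each have at least $\zeta_sm/2$ vertices in $Z$, a property which we may include in (Z2). By (Z3) and Lemma~\ref{lem:ham}, the resulting pair has a Hamilton path from $a$ to $b$. This completes the cycle and proves Claim~\ref{claim:close}.

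\step{Step 4: An approximate decomposition which performs all nonempty tasks.}
Let $D_1$ be obtained from $G^\sym$ by deleting $\Gamma^*,\Gamma_0,\dots,\Gamma_h$. Put $g(v):=0$ for $v\notin U_0$, and let $d_1(v):=d_G(v)-a(v)-g(v)$. The in- and outdegree of $v$ in $D_1$ are $d_1(v)\pm n^{4/5}$. If $v\in T$, then $d_1(v)=d_G(v)-r$, and otherwise $d_1(v)\le(1-\gamma)n$. So $d_1(v)\le t-r$ for all $v$.

We split most of $D_1$ into systems of short paths, using a residue class argument of Alon (see~\cite[Section~5.5]{AS}). Choose a random map $\phi:V\to\mathbb Z_p$, and let $D_{1,x}$ consist of the arcs $uv$ of $D_1$ with $\phi(v)-\phi(u)=x$. We may assume that every $v$ has in- and outdegree $d_1(v)/p\pm n^{5/6}$ in every $D_{1,x}$. For each $x\ne0$, add
\[
\ell(v):=\max\big\{0,\lfloor(t-r-d_1(v)-\eta n)/p\rfloor\big\}
\]
loops at each vertex $v$ of $D_{1,x}$. Then add dummy arcs (possibly loops or parallel arcs) to obtain a regular multidigraph of degree $d^*:=\lceil(t-r)/p+n^{5/6}\rceil$. At most $2\eta n/p$ dummy arcs enter or leave any vertex in each direction. By K\"onig's theorem, this multidigraph has a decomposition into $d^*$ $1$-factors. In the $i$th factor, call $v$ \emph{idle} if it lies on a non-dummy loop. Delete all loops, all dummy arcs and all arcs $uv$ with $\phi(v)\equiv i\pmod p$. We call the resulting spanning digraph a \emph{forest}. Its components are paths with at most $p$ vertices.

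Call a vertex \emph{loose} in a forest if it is neither idle nor an interior vertex of a path. Each vertex is loose in at most $4\eta n+2d^*+2p\le6n/p$ forests. Discard the at most $6n/\sqrt p$ forests with more than $n/\sqrt p$ loose vertices. The number $N$ of remaining forests satisfies
\begin{equation}\label{eq:N}
0.9n\le N\le(p-1)d^*\le t-r.
\end{equation}

Number the tasks so that the nonempty ones come first. We construct $C_1,\dots,C_N$ in turn. In round $j$, choose a forest $Q$ uniformly from those not yet used. Let $Z$ be the union of a random collection of its components, each chosen independently with probability $\zeta$. Apply Claim~\ref{claim:close} with $s=h$ to the unused part of $\Gamma_h$. As the paths we take the fictive arcs of $F_j$ in their given order, followed by the components of $Q-Z-V(F_j)$ other than idle vertices. There are at most $n/\sqrt p+2\eta n\le\eps_hn$ of these. We let $Y$ be the set of vertices forbidden by $F_j$. The resulting cycle $C_j$ performs $F_j$. It contains every vertex of $T$ which is neither forbidden by $F_j$ nor idle in $Q$.

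We must check that this process can be completed. Say that $v$ is \emph{touched} in round $j$ if it lies in $Z\cup V(F_j)$, is loose in $Q$, or is adjacent in $Q$ to a vertex of $V(F_j)$. If $v$ is not touched, then $C_j$ contains all arcs of $Q$ at $v$ and no arc of $\Gamma_h$ at $v$. If $F_j$ is nonempty, then at least $n/3$ forests are available, and $v$ is adjacent to $V(F_j)$ in at most $2\eta n$ of them. So, conditional on the previous rounds, the probability that $v$ lies in $Z$ or is adjacent to $V(F_j)$ is at most $\zeta+6\eta$.

Stop the process if the conclusion of Claim~\ref{claim:close} fails or some vertex has been touched more than $6\zeta n$ times. Until then, the unused part of $\Gamma_h$ is a $\xi_h$-remainder, and it is determined before $Z$ is chosen. So the first event has probability at most $2/n$. The second has probability $o(1)$, by (T1) and comparison with a binomial distribution. Hence we can complete all $N$ rounds. Afterwards, the unused arcs of $D_1$ (including those in $D_{1,0}$ and in discarded forests) form a digraph with in- and outdegrees at most $7\zeta n$.

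By (T1) and (T3), a vertex $v\in T$ is idle in at most
\[
p\,\ell(v)\le\max\{0,t-d_G(v)-\eta n\}\le t-d_G(v)-f_1(v)-f_2(v)
\]
forests. Therefore
\begin{equation}\label{eq:miss}
\text{each $v\in T$ is omitted by at most $t-d_G(v)-f_1(v)$ of our cycles.}
\end{equation}
All fictive arcs have now been used. So by (T2), the unused arcs of $G^\sym$ form a balanced digraph. This remains true when we remove further cycles.

\step{Step 5: Covering the arcs outside the expanding pair.}
For $s=h,\dots,1$ in turn, we will cover the digraph $L_s$ of all unused arcs outside $\Gamma^*,\Gamma_0,\dots,\Gamma_{s-1}$. For this we use at most $\sqrt{\rho_s}n$ cycles in $L_s\cup\Gamma_{s-1}$, each of which contains $T$. Note that $\sqrt{\rho_s}\le\xi_{s-1}$. So by Step 4 and induction, $L_s$ is a subdigraph of $G_s^\sym$ with in- and outdegrees at most $2\rho_sn$, and it contains a $\xi_s$-remainder of $\Gamma_s$.

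Let $v\in U_s\setminus U_{s-1}$. All unused arcs at $v$ belong to $L_s$ and have their other end in $U_{s-1}$. The in- and outdegree of $v$ in $L_s$ are thus equal, and they are at least two by (R2). So we can pair up these arcs into paths $uvw$ with $u\ne w$. Regard every other arc of $L_s$ as a path of length one. This decomposes $L_s$ into paths with ends in $U_{s-1}$.

Greedily divide these paths into at most $12\rho_sn$ families of vertex-disjoint paths. Subdivide the families so that each covers at most $\eps_{s-1}n$ vertices. This results in at most $12\rho_sn+7\rho_sn/\eps_{s-1}\le\sqrt{\rho_s}n$ families. Extend them to cycles one at a time, by applying Claim~\ref{claim:close} to the unused part of $\Gamma_{s-1}$ with $Z=V$ and $Y=\emptyset$. These cycles are as required, and \eqref{eq:miss} still holds.

\step{Step 6: Decomposing the remainder.}
Let $N'$ be the number of cycles found so far. By~\eqref{eq:N} and Step 5, we have $t-N'\ge r-\sigma n/2$. The unused arcs form a balanced digraph $R^*$ on $(A,B)$, which is the union of $\Gamma^*$ and a $\xi_0$-remainder of $\Gamma_0$. By the definition of $g$, the outdegree $d^+(v)$ of each $v\in U_0$ in $R^*$ satisfies
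\[
r-4\sigma n\le d^+(v)\le r-x_v+n^{4/5}.
\]
So $d^+(v)\le t-N'$ if $v\notin T$. If $v\in T$, then $v$ lies on at least $N'-t+d_G(v)+f_1(v)$ of our cycles by~\eqref{eq:miss}. Exactly $f_1(v)$ of these leave $v$ along a fictive arc, so again $d^+(v)\le t-N'$. Hence it suffices to decompose $R^*$ into $\Delta:=\max_vd^+(v)$ cycles.

Let $q:=\lceil\sqrt\sigma n\rceil$. List the vertices of $A$, repeating each $v$ consecutively $\Delta-d^+(v)\le5\sigma n$ times, and deal the list cyclically into sets $Y_1,\dots,Y_q$. If $A\ne B$, do the same for $B$, starting at $Y_1$ again. The two lists have the same length since $R^*$ is balanced. So $|Y_i\cap A|=|Y_i\cap B|\le6\sqrt\sigma m$ for all $i$, and each $v$ lies in exactly $\Delta-d^+(v)$ of the $Y_i$.

For $i=1,\dots,q$, remove from $R^*$ a cycle with vertex set $U_0\setminus Y_i$. Throughout, the current digraph contains a $2\sqrt\sigma$-remainder of $\Gamma_0$. So these cycles exist by Lemma~\ref{lem:ham} and (R3), applied with $\sigma\ll\nu\ll\tau\ll\rho_0$. We are left with a $(\Delta-q)$-regular digraph which is $(\nu,\tau,c\rho_0/2)$-expanding. By Lemma~\ref{lem:ham} and Theorem~\ref{thm:known}(ii), it has a decomposition into $\Delta-q$ Hamilton cycles.
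\end{proof}

\section{Covering the edges between the parts}\label{sec:parts}

Our goal in this section is Lemma~\ref{lem:assemble}. It reduces both theorems to a problem which only involves the edges between the cut-dense parts of $G$.

\subsection{Choosing the partition}

\begin{lemma}\label{lem:partition}
For every $\alpha\in(0,1)$ and every function $\psi:(0,1)\to(0,1)$ there is a finite set $\mathcal B\subseteq(0,\alpha)$ with the following property. For every graph $G$ on $n$ vertices with $\delta(G)\ge\alpha n$, there are $\beta\in\mathcal B$ and a partition $V_1,\dots,V_k$ of $V(G)$ such that $|V_i|\ge\alpha n/2$, each $G[V_i]$ is $\beta$-cut-dense, and $e_G(V_i,V_j)\le\psi(\beta)n^2$ whenever $i\ne j$.
\end{lemma}
\begin{proof}
Start with a partition maximizing $\sum_i\big(e(G[V_i])-\frac\alpha2\binom{|V_i|}2\big)$. Splitting a part does not increase this sum, so each part is $(\alpha/2)$-cut-dense. Merging two parts does not increase it either, so $e_G(V_i,V_j)\le\alpha|V_i||V_j|/2$. Summing the degrees in $V_i$ now gives $|V_i|\ge\alpha n/2$.

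Suppose that all parts are $\beta$-cut-dense but $e_G(V_i,V_j)>\mu n^2$ for some $i\neq j$, where $\mu:=\psi(\beta)$. Let $S$ be the smaller side of a cut of $G[V_i\cup V_j]$. If the cut splits $V_i$ or $V_j$ into two sets of size at least $\mu|S|/4$, then it has at least $\alpha\beta\mu|S|n/16$ edges. Otherwise it differs from the cut $V_i,V_j$ in fewer than $\mu|S|/2$ vertices, and so has at least $\mu n^2/2$ edges. Thus we can merge $V_i$ and $V_j$ and replace $\beta$ by $\alpha\beta\mu/16$. This happens at most $2/\alpha$ times.
\end{proof}

For the rest of the paper, let $G$ be a graph on $n$ vertices with $\delta(G)\ge\alpha n$, where $n$ is large. By Lemma~\ref{lem:partition}, we can fix constants
\[
1/n\ll\lambda\ll\eta\ll\beta<\alpha
\]
and a partition $V_1,\dots,V_k$ into $\beta$-cut-dense parts of size at least $\alpha n/2$, with at most $\lambda^2n^2$ edges between any two parts. So $k\le2/\alpha$. Edges and arcs between different parts are called \emph{crossing}. We will divide the crossing edges as follows.

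\begin{lemma}\label{lem:split}
Let $H$ be a bipartite graph with at most $\lambda^2n^2$ edges. Then for some $m\le11\lambda n$, the graph $H$ has a decomposition into
\begin{itemize}
\item $m$ nonempty matchings, each of even size at most $\lambda n$;
\item at most $3\lambda n$ stars with distinct centres, each with at least two edges;
\item at most one further edge, called a \emph{stray} edge.
\end{itemize}
Moreover, every vertex $v$ lies on at most $m+4$ edges which do not belong to a star centred at $v$.
\end{lemma}
\begin{proof}
Remove matchings of size four until none is left or $\lceil2\lambda n\rceil$ have been removed. Let $q$ be their number, and split each of them into two matchings of size two. If $q<\lceil2\lambda n\rceil$, let $X$ be a vertex cover of size at most three in the remaining graph. Otherwise let $X$ be the set of its vertices of degree more than $\lambda n$. In both cases $|X|\le\min\{q+3,2\lambda n\}$.

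For each $x\in X$ with at least two remaining edges to vertices outside $X$, remove the star formed by all these edges. The rest has maximum degree at most $2\lambda n$. By K\"onig's theorem, we can decompose it into at most $4\lambda n$ matchings of size at most $\lambda n$. Remove one edge from each matching of odd size, and discard empty matchings. From the removed edges, greedily form matchings of size two. The edges left over intersect pairwise, so they form a star. If it has just one edge, this is the stray edge. If it has more, add it to our stars, merging it with an earlier star if they have the same centre.

We have $m\le2q+6\lambda n\le11\lambda n$. The number of edges at $v$ outside a star centred at $v$ is at most $q+(m-2q)+|X|+1\le m+4$.
\end{proof}

\subsection{Links}
Let $G^+$ be either $G$ itself, in which case we put $\theta:=1$, or the graph obtained by joining a new vertex $z$ to all of $G$, in which case we put $\theta:=0$. So $|G^+|-1=n-\theta$. Let $V_i^+$ consist of $V_i$ and, if it is present, $z$.

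A \emph{link} $J$ consists of a set of vertex-disjoint crossing arcs and, for each part $V_i$ meeting these arcs, a list $J_i$ of vertex-disjoint fictive arcs on $V_i^+$. We say that $J$ \emph{visits} these indices $i$. We require the following:
\begin{itemize}
\item[(L1)] a vertex of $G$ is the tail (head) of a fictive arc of $J$ if and only if it is the tail (head) of a crossing arc of $J$;
\item[(L2)] suppose that for each $i$ visited by $J$ we have a cycle traversing $J_i$ in order, and that no vertex of $G$ lies on two of these cycles. Then replacing the fictive arcs of $J$ by its crossing arcs turns these cycles into a single cycle.
\end{itemize}
Reversing all arcs and lists of a link gives its \emph{reverse}, which is also a link.

Most links will arise from a matching $M=\{x_1y_1,\dots,x_sy_s\}$ with all $x_a\in V_i$ and all $y_a\in V_j$. If $s$ is even, take the crossing arcs $x_ay_a$ for odd $a$ and $y_ax_a$ for even $a$, and put
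\[
J_i:=(x_1x_2,x_3x_4,\dots,x_{s-1}x_s),\qquad J_j:=(y_2y_3,y_4y_5,\dots,y_sy_1).
\]
If $G^+=G$, this is a link, as the cycle in (L2) visits $x_1,y_1,y_2,x_2,x_3,y_3,\dots$ in turn. If $s$ is odd and $z$ is present, put $x_{s+1}:=y_{s+1}:=z$ and use the same construction with $s+1$ in place of $s$, omitting the crossing arc $y_{s+1}x_{s+1}$. In either case, we call this link and its reverse the \emph{links of $M$}. Together they contain each arc of $M^\sym$ once.

\subsection{Assembling the cycles}
A \emph{plan} consists of a set $\cJ$ of links and a set of stars, with the following properties:
\begin{itemize}
\item[(P1)] $|\cJ|\le30k^2\lambda n$, and each link has at most $\lambda n$ crossing arcs. Each link is \emph{owned} by one of the indices it visits. If $z$ is present, then $\cJ$ consists of the links of some matchings of odd size.
\item[(P2)] There are at most $3k^2\lambda n$ stars. Each has its centre in one part and at least two leaves, which all lie in one other part. For all $v$ and $j$, at most one star has centre $v$ and leaves in $V_j$.
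\item[(P3)] Every crossing edge either lies in exactly one star and is used by no link, or lies in no star and each of its two arcs belongs to exactly one link.
\end{itemize}
For $i\ne j$, let $\cJ_{ij}$ be the set of links which visit $i$ and are owned by $j$. For $v\in V_i$, let $b(v,j)$ be the number of edges in the star with centre $v$ and leaves in $V_j$, or zero if there is no such star. Put $r(v,j):=d_G(v,V_j)-b(v,j)$.

\begin{lemma}\label{lem:assemble}
Suppose that there is a plan such that the following hold for every $i$ and every $v\in V_i$:
\begin{itemize}
\item[(a)] $r(v,j)\le|\cJ_{ij}|$ for all $j\ne i$;
\item[(b)] there are pairwise disjoint sets $\cK(v,j)\subseteq\cJ$, one for each $j\ne i$, such that the links in $\cK(v,j)$ visit both $i$ and $j$ and avoid $v$, and
\[
|\cK(v,j)|\ge|\cJ_{ij}|-r(v,j)+\theta.
\]
\end{itemize}
Then $G^+$ has an oriented cycle double cover with at most $n-\theta$ cycles.
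\end{lemma}

\begin{proof}
We use $n-\theta$ \emph{colours}, each of which will give at most one cycle. Every link is a colour. For each $j$ we add \emph{local} colours, which are owned by $j$ and visit only $j$. We add as many as are needed for the index $1$ to own $|V_1|-\theta$ colours and for each $j\ge2$ to own $|V_j|$ colours. Let $t_i$ be the number of colours visiting $i$. For $i\ne j$, let $N_{ij}$ be the number of colours owned by $j$ which do not visit $i$. Then
\begin{equation}\label{eq:count}
t_i=n-\theta-\sum_{j\ne i}N_{ij}\qquad\text{and}\qquad|\cJ_{ij}|\le|V_j|-N_{ij}\le|\cJ_{ij}|+\theta.
\end{equation}

\step{Step 1: Lending vertices to other parts.}
Call a star with leaves in $V_j$ \emph{heavy} if it has more than $|V_j|/10$ edges, and \emph{light} otherwise. Obtain $H_j$ from $G^+[V_j^+]$ by adding all heavy stars with leaves in $V_j$. Their centres are the \emph{guests} of $H_j$.

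The graph $H_j$ is $(\beta/40)$-cut-dense. Indeed, consider a side $S\cup Y$ of a cut, where $S\subseteq V_j$, $|S|\le|V_j|/2$ and $Y\cap V_j=\emptyset$. At least $\beta|S||V_j|/2$ edges of the cut lie in $V_j$. If $|S|\le|V_j|/20$, then $Y$ contributes at least $|Y||V_j|/20$ more, and otherwise $|Y|\le|S|$.

For $v\in V_i$ and $j\ne i$, let $y(v,j):=\max\{0,b(v,j)-N_{ij}\}$. This is zero unless $v$ is a guest of $H_j$. Since $b(v,j)\le|V_j|-r(v,j)$, it follows from \eqref{eq:count} and (b) that $y(v,j)\le|\cK(v,j)|$. If $v$ is a guest of $H_j$, let $\cA(v,j)$ consist of the $N_{ij}$ colours owned by $j$ which do not visit $i$, together with $y(v,j)$ members of $\cK(v,j)$. Otherwise let $\cA(v,j):=\emptyset$. These are the colours in which $v$ is lent to $H_j$. For fixed $v$, the sets $\cA(v,j)$ are pairwise disjoint.

\step{Step 2: Defining the tasks.}
For each colour visiting $j$ we define a task on $V(H_j)$. If the colour is a link $J$, then its list of fictive arcs is $J_j$.

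For each light star with centre $v$ and leaves $u_1,\dots,u_b\in V_j$, create the fictive arcs $u_1u_2,u_2u_3,\dots,u_bu_1$. The arc $u_au_{a+1}$ stands for the path $u_avu_{a+1}$, so these paths cover each arc of the star once. Distribute all these fictive arcs among at most $|V_j|/4$ local colours of $j$, so that arcs of the same colour are vertex-disjoint and come from different stars. This can be done greedily, as each arc conflicts with at most $|V_j|/10+12k^2\lambda n$ others. List the arcs of each local colour in any order.

Finally, we forbid a guest $v$ of $H_j$ in every colour outside $\cA(v,j)$, and we forbid a vertex $v\in V_j$ in every colour belonging to $\bigcup_{i\ne j}\cA(v,i)$. Only links forbid vertices, and no forbidden vertex lies on a fictive arc of the same task.

\step{Step 3: Applying Lemma~\ref{lem:main}.}
We check the hypotheses for $H_i$ and its $t_i$ tasks. Both $|H_i|$ and $t_i$ differ from $|V_i|$ by $O(k^2\lambda n)$. Each task involves $O(k^2\lambda n)$ vertices, each vertex is involved in $O(k^2\lambda n)$ tasks, and at most $|V_i|/4+|\cJ|$ tasks are nonempty. So $t_i$ lies in the required range and (T1) holds. For vertices of $G$, (T2) follows from (L1), (P3) and the construction for light stars. For $z$ it holds since the links come in reverse pairs.

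It remains to verify (T3). If $v$ is a guest of $H_i$, then $f_1(v)=0$ and $d_{H_i}(v)=b(v,i)\le|\cA(v,i)|=t_i-f_2(v)$. Next let $v\in V_i$. Each edge counted by $r(v,j)$ lies in a heavy star, lies in a light star or is used by links. In each case it contributes exactly one to $d_{H_i}(v)+f_1(v)$. Moreover, $f_2(v)=\sum_{j\ne i}y(v,j)$. By (a) and~\eqref{eq:count},
\[
r(v,j)+y(v,j)=\max\{r(v,j),\,d_G(v,V_j)-N_{ij}\}\le|V_j|-N_{ij}.
\]
Since $v$ has at most $|V_i|-\theta$ neighbours in $V_i^+$, we obtain
\[
d_{H_i}(v)+f_1(v)+f_2(v)\le|V_i|-\theta+\sum_{j\ne i}(|V_j|-N_{ij})=t_i.
\]

To treat $z$, we need the two links of each matching between $V_i$ and $V_j$ to have different owners. We take this to be part of (P1) when $z$ is present. Then $z$ has degree $|V_i|$ in $H_i$, it is never forbidden, and $f_1(z)=\sum_{j\ne i}|\cJ_{ij}|=t_i-|V_i|$. So (T3) holds for $z$ too.

Apply Lemma~\ref{lem:main} to each $H_i$. By the choice of the forbidden vertices, no vertex of $G$ lies on two cycles of the same colour. If the colour is a link, then (L2) turns these cycles into one cycle of $(G^+)^\sym$. If it is local to $j$, replace each fictive arc by the path it stands for. The inserted centres are distinct and lie outside $H_j$, so we again obtain a cycle. By (P3), the resulting cycles contain each arc of $(G^+)^\sym$ exactly once.
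\end{proof}

\section{Proof of Theorem~\ref{thm:paths}}\label{sec:paths}

In this case the new vertex $z$ allows a single edge to form a link, so a plan is easy to find.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $G^+$ be obtained by adding $z$, so that $\theta=0$. For all $i<j$, apply Lemma~\ref{lem:split} to $G[V_i,V_j]$ and modify the decomposition as follows. Split each matching into a single edge and the rest. From each star remove one edge, or both edges if it has only two. Regard each removed edge, as well as the stray edge, as a matching of size one. This gives $m_{ij}=m_{ji}\le30\lambda n$ matchings, all of odd size. Take both links of each matching, one owned by $i$ and the other by $j$. Together with the remaining stars, this is a plan with $|\cJ_{ij}|=m_{ij}$.

Let $v\in V_i$ and $j\ne i$. An edge counted by $r(v,j)$ lies either in one of the $m_{ij}$ matchings, or in a star of which $v$ is a leaf. In the first case, associate the edge with that matching. In the second, associate it with the edge removed from that star, which avoids $v$. This map is injective, so $r(v,j)\le m_{ij}$. Let $\cK(v,j)$ consist of the links in $\cJ_{ij}$ which avoid $v$. There are at least $m_{ij}-r(v,j)$ of them.

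So by Lemma~\ref{lem:assemble}, $(G^+)^\sym$ has a decomposition into at most $n$ cycles. As $z$ has outdegree $n$, there are exactly $n$ cycles and all of them contain $z$. Deleting $z$ gives a decomposition of $G^\sym$ into paths. Each of the arcs $zv$ and $vz$ was used once, so one path starts and one path ends at every vertex $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:cycles}

Here we use the connectivity of $G$ to find a bounded number of links which visit every part. These compensate for the additive constants in Lemmas~\ref{lem:split} and~\ref{lem:assemble}.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $G^+:=G$, so that $\theta=1$. If $k=1$, apply Lemma~\ref{lem:main} with $n-1$ empty tasks. So assume that $k\ge2$, and put $R:=4k^4$ and $K:=kR+k^2+2\le5k^5$.

\step{Step 1: Reserving matchings along a tree.}
Since $k\le2/\alpha$, the graph $G$ is $10k^8$-connected. By K\"onig's theorem, every division of the parts into two nonempty groups is crossed by a matching of size $10k^8\ge2k^3K$. At least $2kK$ of its edges join the same two parts. Hence there is a tree $\mathcal T$ on $\{1,\dots,k\}$ such that $G[V_i,V_j]$ has a matching of size $2kK$ for each $ij\in E(\mathcal T)$. Greedily choose $K$ edges from each of these matchings, so that all chosen edges are vertex-disjoint. Call them \emph{reserved}.

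For all $i<j$, apply Lemma~\ref{lem:split} to the unreserved edges between $V_i$ and $V_j$. Let $m_{ij}=m_{ji}$ be the number of matchings obtained. We use the stars in our plan. We also take both links of each matching, one owned by $i$ and the other by $j$, and call these links \emph{ordinary}.

\step{Step 2: Covering the reserved and stray edges.}
Choose two reserved edges $xy$ and $x'y'$ for each $ij\in E(\mathcal T)$, where $x,x'\in V_i$. Take the crossing arcs $xy$, $y'x'$ and the fictive arcs $xx'$, $y'y$. Exchanging these two fictive arcs for the two crossing arcs merges two disjoint cycles into one. As $\mathcal T$ is a tree, all these arcs together form a link which visits every index, whatever the order of the lists. Repeat this $kR/2$ times with new reserved edges, and add the reverses. We obtain $kR$ \emph{global} links, and we let each index own $R$ of them. Every vertex lies in at most two global links.

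For each edge of $\mathcal T$ there are now $k^2+2$ unused reserved edges. Consider each stray edge $e$ in turn, say between $V_i$ and $V_j$. For each edge on the path from $i$ to $j$ in $\mathcal T$, choose an unused reserved edge disjoint from $e$. Orient these edges and $e$ so that they run cyclically through the parts on this path. In each of these parts, add a fictive arc from the tail of the outgoing arc to the head of the incoming arc. This is a link, and we take it together with its reverse.

There are at most $\binom k2$ stray edges. So for each $ij\in E(\mathcal T)$, the unused reserved edges can be listed as $e_1,\dots,e_s$ with $2\le s\le k^2+2$. For each $a\le s$, take the link of the matching $\{e_a,e_{a+1}\}$ which directs $e_a$ from $V_i$ to $V_j$, where $e_{s+1}:=e_1$. These links contain both arcs of each $e_a$ once.

The last two paragraphs produce at most $3k^3$ links, whose owners we choose arbitrarily among the indices they visit. We now have a plan in which
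\begin{equation}\label{eq:Jij}
m_{ij}+R\le|\cJ_{ij}|\le m_{ij}+R+3k^3\qquad\text{for all }i\ne j.
\end{equation}

\step{Step 3: Applying Lemma~\ref{lem:assemble}.}
Let $v\in V_i$. It lies on at most one reserved edge. So Lemma~\ref{lem:split} gives $r(v,j)\le m_{ij}+5$ for all $j\ne i$, and condition (a) follows from~\eqref{eq:Jij}.

Let $\cK(v,j)$ consist of the ordinary links in $\cJ_{ij}$ which avoid $v$, together with $R+3k^3+1$ global links which avoid $v$. These sets can be chosen to be pairwise disjoint, since
\[
(k-1)(R+3k^3+1)\le kR-2.
\]
By~\eqref{eq:Jij}, we have
\[
|\cK(v,j)|\ge m_{ij}-r(v,j)+R+3k^3+1\ge|\cJ_{ij}|-r(v,j)+1.
\]
So condition (b) holds too, and $G$ has an oriented cycle double cover with at most $n-1$ cycles.
\end{proof}

\end{document}
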